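\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title[Moving divisors of low degree]{Slanted jets and a Second Main Theorem for moving divisors of low degree}
\author{Claude}
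\date{Autonomous unpublished manuscript}

\keywords{Second Main Theorem, moving target, truncation at level one, logarithmic jet differential, slanted vector field}

\begin{document}

\begin{abstract}
Let $D$ be a divisor of total degree $d$ in $\PP^n$, with any number of
components, whose coefficients are meromorphic functions on $\CC$.  For a
Zariski-general motion of $D$ we prove a Second Main Theorem with truncation
at level one whenever
\[
 n\geqslant2,\qquad d\geqslant\tfrac32n+2 .
\]
The estimate is
$T_f(r)\leqslant\mathcal A\,N_f^{[1]}(r,D)+O(T_D(r)+\log r)\ \|$ with an
effective constant $\mathcal A$, and all exceptional curves lie on one moving
hypersurface.  For two moving plane curves the condition is
$d_1+d_2\geqslant5$, which contains every degree pair treated by Hou, Wang and
Xie for fixed curves.  For $n\geqslant4$ the range begins below the Kobayashi
threshold $2n+1$.  The proof differentiates a space of jet differentials of
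almost full rank in directions with two different pole orders, and bounds the
total cost by a Jacobian computation.  The theorem makes no assertion about
fixed divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Historical setting}
A Second Main Theorem with truncation at level one bounds the characteristic
of an entire curve by the number of distinct points at which it meets a
divisor.  For a simple-normal-crossing divisor of degree $d$ in $\PP^n$, such
a bound is expected for all algebraically nondegenerate curves once
$d\geqslant n+2$.  The hard cases are those with few components and low degree.

Hou, Wang and Xie \cite{HWX} obtained
\begin{equation}\label{eq:HWX}
 T_f(r)\leqslant\mathcal A\bigl(N_f^{[1]}(r,C_1)+N_f^{[1]}(r,C_2)\bigr)
 +o(T_f(r))\ \|
\end{equation}
for a general pair of plane curves of degrees $d_1\leqslant d_2$, provided
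that $d_1\geqslant3$, or $d_1=2$ and $d_2\geqslant5$, or $d_1=1$ and
$d_2\geqslant8$.  Guo, Hou and Xie have since settled the problem for fixed
divisors on surfaces.  They reach the coefficient $1/(d-3)$ for every
simple-normal-crossing plane curve of degree $d\geqslant4$
\cite[Corollary~1.4]{GHXsharp}.  Two extensions of \eqref{eq:HWX} are not
covered by that result.

The first is to higher dimension.  Huynh, Vu and Xie \cite{HVX} treated general
hypersurfaces of very large degree.  Guo, Hou and Xie \cite{GHXKob} proved
that, for large $n$, almost every hypersurface of degree $d\geqslant2n+1$ has
hyperbolic complement.  A Second Main Theorem in low degree is listed as an
open problem for $n\geqslant3$ in \cite[Section~1]{GHXsharp}.  When
$d\leqslant2n$, some lines meet the divisor in only two points, so any proof
has to single out an exceptional set.

The second is to moving targets.  On $\PP^1$ the sharp truncated estimate is
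due to Yamanoi \cite{Yamanoi}.  In $\PP^n$, the theorems of Ru--Stoll
\cite{RuStoll} and Dethloff--Tan \cite{DethloffTan} need at least $n+2$
components, and that of Ru--Wang \cite{RuWang} needs $n+1$.  None of them
applies to two moving plane curves.

This paper makes both extensions at once, for a general motion of the divisor,
in the range $d\geqslant\frac32n+2$.  Bounds of size $\frac32n$ are familiar for
\emph{algebraic} curves on very general hypersurfaces, from the work of
Clemens--Ran \cite{ClemensRan} and Coskun--Riedl \cite{CoskunRiedl}.  Abe
\cite{Abe} applies that method to very general logarithmic projective spaces
over function fields, which is the closest algebraic analogue of our problem.
These arguments deform the curve together with the divisor.  No such
deformation is available for an entire curve.

\subsection{What changes when the divisor moves}
Fix $n\geqslant2$ and degrees $d_1,\dots,d_c\geqslant1$, and put
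\[
 d=d_1+\dots+d_c,\qquad \kappa=d-n-1,\qquad
 V=\bigoplus_{i=1}^cH^0\bigl(\PP^n,\OO(d_i)\bigr).
\]
Let $\MM$ be the field of meromorphic functions on $\CC$.  A \emph{moving
divisor} $D$ is given by a tuple $F=(F_1,\dots,F_c)\in V\otimes\MM$ of nonzero
forms.  After the poles and common zeros of the coefficients of each $F_i$ are
cleared, it defines a divisor $D(z)$ for every $z\in\CC$.  We write $T_D(r)$
for the sum of the Nevanlinna characteristics of the coefficients of $F$.  The
function $N_f^{[1]}(r,D)$ counts each point $z$ with $f(z)\in D(z)$ once, even
if $f(z)$ lies on several components.  For $k\geqslant1$ put
\[
 R=\CC[t]/(t^{k+1}),\qquad \bV=V\otimes R,\qquad
 j_kg=\sum_{j=0}^k\frac{g^{(j)}}{j!}\,t^j\quad(g\in\MM).
\]
We apply the ring homomorphism $j_k$ coefficientwise to vectors and forms.

The parameter space is now $\bV$ instead of $V$.  The group $GL_{n+1}(R)$ acts
on the corresponding universal jet space, and as a result Siu's slanted vector
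fields \cite{Siu} have pole order one for every $k$.  This alone gives the
range $d\geqslant2n+2$.  To go lower, we follow the pattern of Clemens and Ran
and show that a curve violating the estimate lies on a moving line of smaller
height.  Forms vanishing on that line give slanted fields of lower cost.  The
main new step, Proposition~\ref{prop:order}, shows that only a proportion of
about $\kappa/n$ of the derivatives has to be taken in the expensive
directions.

\subsection{Main statements}

\begin{theorem}[Second Main Theorem for moving divisors]\label{thm:main}
Assume that $d\geqslant\frac32n+2$.  There exist an integer $k$, constants
$\mathcal A,\mathcal A'>0$, and a nonzero polynomial $\Theta(x,\bF)$ on
$\CC^{n+1}\times\bV$, homogeneous in $x$, all depending only on
$n,d_1,\dots,d_c$, with the following property.  For every moving divisor $D$
and every nonconstant entire curve $f:\CC\to\PP^n$ such that
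$\Theta(f,j_kF)\not\equiv0$, one has
\begin{equation}\label{eq:main}
 T_f(r)\leqslant\mathcal A\,N_f^{[1]}(r,D)
 +\mathcal A'\bigl(T_D(r)+\log r\bigr)\ \|.
\end{equation}
The integer $k$ is effectively computable, and one may take
$\mathcal A=20d^2(kn+1)$.
\end{theorem}

No derivative of $f$ occurs in $\Theta$.  The exceptional condition is
therefore an algebraic equation for $f$.

\begin{corollary}[General slow motions]\label{cor:slow}
Assume that $d\geqslant\frac32n+2$.  There is a nonempty Zariski-open set
$\mathcal U\subset\bV$ with the following property.  Suppose that
$j_kF(z_0)\in\mathcal U$ for one point $z_0$.  Let $f$ be transcendental with
$T_D(r)=o(T_f(r))$, and algebraically nondegenerate over the field generated
over $\CC$ by the coefficients of $F$ and their derivatives.  Then
\[
 T_f(r)\leqslant\mathcal A\,N_f^{[1]}(r,D)+o(T_f(r))\ \|.
\]
In particular, \eqref{eq:HWX} holds for two plane curves in general slow motion
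whenever $d_1+d_2\geqslant5$.
\end{corollary}

\begin{corollary}[Algebraic degeneracy]\label{cor:degeneracy}
Assume that $d\geqslant\frac32n+2$, that $F$ has polynomial coefficients, and
that $j_kF(0)\in\mathcal U$.  There is a proper algebraic subset of
$\CC\times\PP^n$ containing the graph of every entire curve with
$f(z)\notin D(z)$ for all $z$, apart from rational maps of bounded degree.
\end{corollary}

\begin{remark}[Scope]
Genericity is a condition on the $k$-jet of the motion at one point.  It holds
for general polynomial coefficients of degree at least $k$.  We do not prove
that $\mathcal U$ contains the jet of a constant divisor, so
Theorem~\ref{thm:main} does not recover the fixed-target theorems of
\cite{HWX,GHXsharp}.  Its proof does not use them either.
\end{remark}

\subsection{Proof strategy}
For large $k$, a typical monomial in the logarithmic jet variables has nearly
the same degree $M$ in each of the $n$ directions.  This yields jet
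differentials with twist close to $-\kappa M$ that span almost all of a general
fiber.  One of them has a nonzero slanted derivative along $f$ of order at most
about $nM$.  If \eqref{eq:main} fails, each differentiation must cost on
average at least about $\kappa/n>1/2$.  This places $f$ on a moving line whose
height $b$, relative to $T_f$, is less than $1/2$.

Derivatives along the ideal of the line cost $b$, and the others cost $1-b$.
The Jacobian estimate then gives, up to a small error,
\[
 \kappa\leqslant\kappa(1-b)+(n+1-\kappa)b .
\]
Since $2\kappa\geqslant n+2$, the height $b$ is very small.  The one-dimensional
Second Main Theorem on the line now gives a contradiction.

Section~\ref{sec:jets} sets up the jets and states the external results.
Section~\ref{sec:existence} constructs the differentials, and
Section~\ref{sec:slanted} proves the Jacobian estimate.
Section~\ref{sec:mechanisms} contains the two analytic inequalities, which
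Section~\ref{sec:proofs} combines.  Section~\ref{sec:frontier} records what
remains open.

\section{Logarithmic jets and external inputs}\label{sec:jets}

From now on $d\geqslant\frac32n+2$, that is,
\begin{equation}\label{eq:kappa}
 2\kappa\geqslant n+2 .
\end{equation}

\subsection{Nevanlinna functions}
We use the notation of \cite{NW}.  The letter $f$ also denotes a reduced
representation $(f_0,\dots,f_n)$, so that $T_f(r)$ is the mean of $\log\|f\|$ on
$|z|=r$, up to a constant.  The sign $\|$ indicates that a set of radii of
finite Lebesgue measure is excluded.  Put
\[
 \eta(r)=T_D(r)+\log r,\qquad S(r)=T_f(r)+\eta(r).
\]
Call $r$ \emph{admissible} if $S(r+1/S(r))\leqslant2S(r)$.  By Borel's lemma the
other radii form a set of finite measure.

Let $\MM_0\subset\MM$ be the differential field generated over $\CC$ by the
ratios $f_a/f_{a'}$ and the coefficients of $F$.  The lemma on the logarithmic
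derivative states that, for $1<r<\rho$,
\begin{equation}\label{eq:LDL}
 m\Bigl(r,\frac{g'}g\Bigr)\leqslant
 C\Bigl(\log^+T(\rho,g)+\log\rho+\log^+\frac1{\rho-r}\Bigr)+O(1)
\end{equation}
with an absolute constant $C$.  Apply it at finitely many radii between $r$ and
$r+1/S(r)$.  For every nonzero $g\in\MM_0$ and admissible $r\to\infty$ we obtain
\begin{equation}\label{eq:field-growth}
 T\Bigl(r+\frac1{2S(r)},g\Bigr)=O(S(r)),\qquad
 m\Bigl(r,\frac{g^{(j)}}g\Bigr)\leqslant C_j\log r+O(\log S(r)),
\end{equation}
where $C_j$ depends only on $j$.

\subsection{The universal space of logarithmic jets}
Let $\bV^\circ\subset\bV$ be the open set of those
$\bF=(\bF_1,\dots,\bF_c)$ whose constant terms $F_{1,0},\dots,F_{c,0}$ define
smooth hypersurfaces with normal crossings.  Let $\mathcal J$ be the variety of
triples $(\gamma,u,\bF)$, where $\bF\in\bV^\circ$,
\[
 \gamma=x+\sum_{j=1}^k\gamma_jt^j\in R^{n+1},\quad x\neq0,\qquad
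 u_i=1+\sum_{j=1}^ku_{i,j}t^j,\quad u_1=1,
\]
and
\begin{equation}\label{eq:J}
 \bF_i(\gamma)=u_i\,F_{i,0}(x)\quad\text{in }R\qquad(1\leqslant i\leqslant c).
\end{equation}
Give \emph{weight} $j$ to $\gamma_j$ and $u_{i,j}$, and weight zero to $x$ and
$\bF$.  The coefficient of $t^j$ in \eqref{eq:J} expresses
$(\mathrm dF_{i,0})_x(\gamma_j)-F_{i,0}(x)u_{i,j}$ as a polynomial of weight at
most $j$ in the variables of lower order.  The linear part does not depend on
$j$.  It defines an exact sequence on $\PP^n$,
\[
 0\longrightarrow E\longrightarrow\OO(1)^{n+1}\oplus\OO^{c-1}
 \longrightarrow\bigoplus_i\OO(d_i)\longrightarrow0 ,
\]
where surjectivity follows from transversality and Euler's identity.  The
bundle $E$ is the logarithmic tangent bundle.  We use only that it has rank
$n$, that $\det E^*=\OO(\kappa)$, and that $E^*(1)$ is globally generated.

Solving \eqref{eq:J} order by order shows that $\mathcal J$ is a tower of affine
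bundles over $(\CC^{n+1}\setminus0)\times\bV^\circ$.  In particular it is smooth
and irreducible.  Locally there are $n$ free variables of each order $j$, and
the other variables of order $j$ are polynomials of weight at most $j$ in the
free ones.  A change of free variables acts at order $j$ by a transition matrix
of $E$, plus a polynomial of weight at most $j$ in variables of lower order.

For fixed $\bF$, the fiberwise polynomial functions of weight at most $m$ that
are homogeneous of degree zero in $\gamma$ therefore form a vector bundle
$\mathcal E_m$ on $\PP^n$.  Filtering lexicographically by the degrees
$(\ell_k,\dots,\ell_1)$ gives the graded bundle
\begin{equation}\label{eq:graded}
 \bigoplus_{\ell_1+2\ell_2+\dots+k\ell_k\leqslant m}
 \Sym^{\ell_1}E^*\otimes\dots\otimes\Sym^{\ell_k}E^* .
\end{equation}

\subsection{Lines through a general point}

\begin{lemma}\label{lem:lines}
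For $(x,F)$ in a nonempty Zariski-open subset of $\PP^n\times V$, all $F_i(x)$
are nonzero and every line $\Lambda=\PP(U)$ through $x$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $F_1\cdots F_c$ has at least three distinct zeros on $\Lambda$.
\item The kernel of
\[
 J:\CC^{n+1}\longrightarrow\bigoplus_iH^0\bigl(\Lambda,\OO(d_i-1)\bigr),
 \qquad v\longmapsto(\partial_vF_i|_\Lambda)_i,
\]
meets $U$ trivially and has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$.  The lines through $x$ depend on $n-1$ parameters.  On a given line,
the tuples of nonzero binary forms with at most two zeros altogether have
codimension $d-2>n-1$.  This gives (i).

If $0\neq v\in U\cap\ker J$, every $F_i|_\Lambda$ is a power of a linear form
vanishing at $v$, contrary to (i).  For a two-dimensional subspace $\Pi$ with
$\Pi\cap U=0$, the inclusion $\Pi\subset\ker J$ imposes $2d$ independent linear
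conditions on $F$.  The pairs $(\Lambda,\Pi)$ depend on at most $3(n-1)<2d$
parameters, which gives (ii).
\end{proof}

\subsection{Tensor products and algebroid functions}
We need two classical inputs.

\begin{theorem}[Slopes of tensor powers]\label{thm:tensor}
Let $Y$ be a complex projective manifold, and let $\mathfrak a$ be a numerical
curve class that is nonnegative on effective divisors.  For every vector bundle
$W$ on $Y$, the maximal slopes with respect to $\mathfrak a$ satisfy
$\mu^{\max}_{\mathfrak a}(W^{\otimes p})=p\,\mu^{\max}_{\mathfrak a}(W)$.
\end{theorem}

Such a class is movable by \cite{BDPP}, and the statement for movable classes
is proved in \cite[Section~4]{GKP}.

In the next statement, characteristic and counting functions on a finite
ramified covering of $\CC$ are divided by its degree, and $N_{\mathrm{ram}}$
counts the ramification of the covering.  See \cite{Selberg} and \cite{NW}.

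\begin{theorem}[Selberg, Ullrich, Valiron]\label{thm:algebroid}
Let $\Phi$ be a nonzero binary form over $\MM$, and let $T_\Phi$ be the
characteristic of its projective coefficient vector.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The characteristics of the roots of $\Phi$ add up to $T_\Phi+O(1)$.
\item The covering defined by any one root satisfies
$N_{\mathrm{ram}}\leqslant2T_\Phi+O(1)$.
\item A nonconstant meromorphic function $g$ on a finite covering satisfies
\[
 T(r,g)\leqslant N_g^{[1]}(r,\{0,1,\infty\})+N_{\mathrm{ram}}(r)
\]
up to an error bounded by the right side of \eqref{eq:LDL}, where $C$ now
depends on the degree of the covering.
\end{enumerate}
\end{theorem}

\section{Negatively twisted differentials of almost full rank}\label{sec:existence}

We need many independent differentials with nearly optimal twist.  The
averaging over jet orders used here is due to Demailly \cite{Demailly}; see
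Cadorel \cite{Cadorel} for an algebraic version.  The idea of using the Casimir
operator to control all bases at once is taken from
\cite[Section~1.4 and Lemma~2.4]{GHXsharp}.  In this section $C$ denotes
effective constants depending only on $n$ and $d$.

\subsection{Concentration of highest weights}
Let $\mathcal P_m$ be the space of polynomials of weight at most $m$ in
variables $s_{a,j}$ of weight $j$, where $1\leqslant a\leqslant n$ and
$1\leqslant j\leqslant k$.  Put $N_m=\dim\mathcal P_m=\rk\mathcal E_m$.  For a
monomial chosen uniformly at random, let $\mu_a$ be its degree in
$s_{a,1},\dots,s_{a,k}$, and put
\[
 M=\mathbb E\mu_a,\qquad H_k=1+\frac12+\dots+\frac1k .
\]
The group $GL_n$ acts on the index $a$, and its determinant on $\mathcal P_m$ is
$\det^{MN_m}$.  Decompose $\mathcal P_m$ into irreducible representations
$S_\lambda$, and give each summand probability $\dim S_\lambda/N_m$.  The bundle
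\eqref{eq:graded} is the corresponding sum of the $S_\lambda E^*$.  We write
$|\lambda|=\sum\lambda_a$.

\begin{lemma}\label{lem:concentration}
For fixed $k$ and $m\to\infty$ one has $M\sim mH_k/(kn+1)$.  For large $m$,
\[
 \mathbb E\sum_a(\lambda_a-M)^2\leqslant C\,\frac{M^2}{H_k^2},
 \qquad
 \mathbb E|\lambda|^{2n}\leqslant CM^{2n}.
\]
\end{lemma}

\begin{proof}
If $\ell_{a,j}$ are the exponents of the random monomial, then
$(j\ell_{a,j}/m)$ tends in law to a uniform point $(y_{a,j})$ of the simplex
$\{y\geqslant0,\ \sum y_{a,j}\leqslant1\}$ in $\mathbb R^{kn}$.  These coordinates
have mean $1/(kn+1)$, negative covariances, and $p$-th moments at most
$p!/(kn+1)^p$.  Since $\mu_a/m$ tends to $\sum_jy_{a,j}/j$, we get the formula
for $M$.  Since $\sum j^{-2}<2$, we also get
$\mathbb E(\mu_a-M)^2\leqslant2M^2/H_k^2$ for large $m$.  The variable
$|\lambda|$ has the same law as $\sum\mu_a$, so Minkowski's inequality gives the
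last estimate.

Denote traceless parts by a superscript $0$.  On $S_\lambda$, the form
$\operatorname{tr}(XY)/\dim S_\lambda$ is a multiple $c_\lambda$ of the standard
form on $\mathfrak{sl}_n$.  The Casimir eigenvalue is then $(n^2-1)c_\lambda$,
and it is at least $\|\lambda^0\|^2$.  The mean of $\|\mu^0\|^2$ over the weights
of $S_\lambda$ is $(n-1)c_\lambda$.  All these weights have the same trace as
$\lambda$.  Hence
$\mathbb E\sum(\lambda_a-M)^2\leqslant(n+1)\,\mathbb E\sum(\mu_a-M)^2$.
\end{proof}

\subsection{Cohomology of the graded pieces}
Put $W=E^*(1)$.  This bundle is globally generated, with determinant
$\OO(\kappa+n)$.

\begin{lemma}\label{lem:cohomology}
Let $\lambda$ be a partition with at most $n$ parts, and let $i\geqslant1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^i(\PP^n,S_\lambda W(e))=0$ for $e\geqslant e_0:=n(\kappa+n)$.
\item $h^i(\PP^n,S_\lambda W(-a))\leqslant
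C\rk(S_\lambda W)\,(|\lambda|+a+1)^n$ for $a\geqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_\lambda$ be the line bundle on the complete flag bundle of $W$ with
direct image $S_\lambda W$.  Its higher direct images vanish.  The product of
$L_\lambda(e)$ and the anticanonical bundle is
\[
 L_{\lambda+(2n-2,\,2n-4,\dots,0)}\otimes
 \OO\bigl(e+n+1-(n-1)(\kappa+n)\bigr).
\]
The first factor is globally generated and relatively ample.  The product is
thus ample for $e\geqslant e_0$, and Kodaira vanishing gives (i).

Put $\mathcal V=S_\lambda W$ and $e_1=e_0+n$.  By (i), $\mathcal V$ is
$e_1$-regular, and so is its restriction to any linear subspace $\PP^\nu$.  We
show by induction on $\nu$ that
\[
 h^i\bigl(\PP^\nu,\mathcal V(e)\bigr)\leqslant
 C\rk(\mathcal V)(|\lambda|+a+1)^\nu
 \qquad(i\geqslant0,\ -a\leqslant e\leqslant e_1).
\]
The bundle $W=\bigwedge^{n-1}W^*\otimes\det W$ is a subbundle of a sum of copies
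of $\OO(\kappa+n)$.  Hence $\mathcal V|_{\PP^\nu}$ injects into a sum of
$\rk\mathcal V$ copies of $\OO((\kappa+n)|\lambda|)$.  This settles $i=0$.  For
$i\geqslant1$ the group vanishes at $e=e_1$, and we descend using
\[
 h^i(\PP^\nu,\mathcal V(e-1))\leqslant
 h^i(\PP^\nu,\mathcal V(e))+h^{i-1}(\PP^{\nu-1},\mathcal V(e)).\qedhere
\]
\end{proof}

\begin{proposition}[Almost full rank]\label{prop:rank}
Let $0<\eps<1$.  There is an effectively computable $k\geqslant2$ with the
following property.  For all large $m$, put
$\tau=\lceil(\kappa-\eps)M\rceil$.  Then for every point $\bF$ of $\bV^\circ$
over any field containing $\CC$, the global sections of $\mathcal E_m(-\tau)$
generate a subsheaf of rank $N'\geqslant(1-\eps)N_m$.
\end{proposition}

\begin{proof}
We may assume that the field is algebraically closed.  Put
$e=\lfloor\eps M/(2n)\rfloor$, and let $\Sigma\subset\PP^n$ be a set of $e^n$
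reduced points cut out by $n$ forms of degree $e$.  At each point the sections
span a space of dimension at most $N'$.  The filtration of $\mathcal E_m$ and
the Koszul resolution of the ideal $\mathcal I_\Sigma$ give
\begin{equation}\label{eq:corank}
 (N_m-N')e^n\leqslant h^1\bigl(\mathcal E_m(-\tau)\otimes\mathcal I_\Sigma\bigr)
 \leqslant\sum_\lambda\sum_{i=1}^n\binom ni
 h^i\bigl(S_\lambda E^*(-\tau-ie)\bigr),
\end{equation}
where $\lambda$ runs over the summands of $\mathcal P_m$ with multiplicity.

Put $\delta=\eps/(4\kappa+8n)$, and call $\lambda$ \emph{balanced} if
$|\lambda_a-M|\leqslant\delta M$ for all $a$.  With
$\lambda'=\lambda-(\lambda_n,\dots,\lambda_n)$ one has
\[
 S_\lambda E^*(-\tau-ie)=S_{\lambda'}W(\kappa\lambda_n-|\lambda'|-\tau-ie).
\]
For balanced $\lambda$ the twist on the right is at least $\eps M/4-1$.  By
Lemma~\ref{lem:cohomology}(i), these summands contribute nothing to
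\eqref{eq:corank} when $m$ is large.

By Lemma~\ref{lem:cohomology}(ii), each remaining summand contributes at most
$C\dim S_\lambda\cdot(|\lambda|+M)^n$.  By Lemma~\ref{lem:concentration} and
Chebyshev's inequality, these summands have total probability at most
$C/(\eps H_k)^2$.  The Cauchy--Schwarz inequality and the moment bound now give
\[
 \frac{N_m-N'}{N_m}\leqslant\frac{C}{\eps^{n+1}H_k}.
\]
It suffices to take $H_k\geqslant C\eps^{-n-2}$.
\end{proof}

\subsection{The exceptional polynomial}\label{subsec:Theta}
For the rest of the paper fix
\[
 \eps=\frac1{20d^2},
\]
and choose $k,m,\tau$ as in Proposition~\ref{prop:rank}, with $m$ so large that
$M\geqslant m/(kn+1)$.  Apply the proposition at the generic point of $\bV$.  We
obtain sections $\sigma^1,\dots,\sigma^{N'}$ that are independent on the generic
fiber.  After clearing denominators in $\bF$, each of these sections $\sigma$ is
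a regular function on $\mathcal J$.  On the chart $x_a\neq0$ it is given by a
polynomial
\begin{equation}\label{eq:charts}
 \sigma_a\in\CC[\gamma,u,\bF,x_a^{-1}]
 \quad\text{of weight at most $m$, homogeneous of degree $-\tau$ in $\gamma$.}
\end{equation}

Choose $\Theta(x,\bF)\neq0$, homogeneous in $x$, such that $\Theta(x,\bF)\neq0$
implies the following three conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bF\in\bV^\circ$;
\item $\sigma^1,\dots,\sigma^{N'}$ are linearly independent on the fiber of
$\mathcal J$ over $(x,\bF)$;
\item the conclusions of Lemma~\ref{lem:lines} hold for $x$ and the constant
term of $\bF$.
\end{enumerate}
By the Nullstellensatz, these implications remain true over every algebraically
closed field containing $\CC$.

\section{Slanted derivatives with two weights}\label{sec:slanted}

In this section and the next, $f$ and $F$ satisfy $\Theta(f,j_kF)\not\equiv0$.

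\subsection{The slanted directions}
Put $\phi_i=F_i(f)\neq0$ and define
\begin{equation}\label{eq:jet}
 \chi=\Bigl(\frac{j_k\phi_1}{\phi_1}\Bigr)^{-1/d_1},\qquad
 \gamma=\chi\,j_kf,\qquad
 u_i=\chi^{d_i}\frac{j_k\phi_i}{\phi_i},\qquad \bF=j_kF,
\end{equation}
where $\chi$ is the binomial series with constant term $1$.  Then
$(\gamma,u,\bF)$ is an $\MM$-point of $\mathcal J$.

Let $K\subset V\otimes\MM$ be the space of tuples of forms vanishing at $f$.
Given a line $\Lambda$ through $f$ defined over $\MM$, let $I\subset K$ be the
space of tuples vanishing on $\Lambda$.  Let $\bI\subset\bK\subset\bV\otimes\MM$
be the $R\otimes\MM$-submodules generated by $j_kI$ and $j_kK$.  Every element
of $\bK$ vanishes at $\gamma$.

For $g\in GL_{n+1}(R)$, $h=(1,h_2,\dots,h_c)\in(R^\times)^c$ and $P\in\bK$, put
\[
 \Psi(g,h,P)=\Bigl(g\gamma,\ \bigl(u_ih_i/h_i(0)\bigr)_i,\
 \bigl(h_i\,(\bF_i+P_i)\circ g^{-1}\bigr)_i\Bigr).
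\]
This triple satisfies \eqref{eq:J}.  Thus $\Psi$ is a morphism over $\MM$ from a
neighborhood of $(1,1,0)$ to $\mathcal J$.  A \emph{slanted derivative with $l$
arguments} is a symmetric $l$-linear form on $\bK$ of the shape
\[
 \theta(P^1,\dots,P^l)=
 \partial_{P^1}\cdots\partial_{P^l}\,\Delta(\sigma\circ\Psi)(1,1,0),
\]
where $\sigma$ is one of $\sigma^1,\dots,\sigma^{N'}$ and $\Delta$ is a monomial
in the partial derivatives with respect to the coordinates of $g$ and $h$.

\begin{proposition}[Weighted order]\label{prop:order}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonzero slanted derivative with at most $nM/(1-\eps)$
arguments.
\item Let $\Lambda$ be a line through $f$ over $\MM$, and let
$0<b\leqslant\frac12$.  There are $p,q\geqslant0$ and a slanted derivative that
is nonzero on $\bK^p\times\bI^q$, with
\[
 p(1-b)+qb\leqslant\frac{M}{1-\eps}\bigl(\kappa(1-2b)+(n+1)b\bigr).
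\]
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections.  We build a family on which the
two weights become orders in a parameter $\varpi$, bound its Jacobian along a
fixed divisor, and then pass to jets.

\subsection{The Jacobian along a fixed divisor}
Fix integers $\alpha\geqslant\beta\geqslant1$.  Let $\xi$, $(\xi_2,\dots,\xi_c)$,
$P'$ and $P''$ be generic elements of $\mathfrak{gl}_{n+1}(\MM)$, $\MM^{c-1}$,
$I$ and $K$.  Their coordinates in fixed bases form a family $w$ of
indeterminates.  Over the discrete valuation ring
$\oo=\MM(w)[\varpi]_{(\varpi)}$ put
\begin{equation}\label{eq:family}
\begin{gathered}
 g=1+\varpi^\beta\xi,\qquad h_1=1,\qquad h_i=1+\varpi^\beta\xi_i\ \ (i\geqslant2),
 \qquad P=\varpi^\beta P'+\varpi^\alpha P'',\\
 \tilde x=gf,\qquad \tilde F_i=h_i\,(F_i+P_i)\circ g^{-1}.
\end{gathered}
\end{equation}
Then $(\tilde x,\tilde F)\equiv(f,F)\pmod\varpi$ and
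$\tilde F_1(\tilde x)=\phi_1$.  Let $N=\dim V$ and
\[
 T=\bigl\{(v,Q)\in\oo^{n+1}\oplus(V\otimes\oo):
 (\mathrm d\tilde F_1)_{\tilde x}(v)+Q_1(\tilde x)=0\bigr\}.
\]
By Euler's identity $(\mathrm d\tilde F_1)_{\tilde x}(\tilde x)$ is a unit.
Therefore $T$ is a direct summand of rank $n+N$ and projects onto
$V\otimes\oo$.  The kernel $T_0$ of this projection has rank $n$.

\begin{lemma}\label{lem:jacobian}
There are derivations $\delta_1,\dots,\delta_n$ of $\oo$ that annihilate $\MM$,
$\varpi$ and $\tilde F$, such that $\delta_1\tilde x,\dots,\delta_n\tilde x$ span
a submodule of $T_0$ of colength at most
\[
 A=\kappa(\alpha-\beta)+(n+1)\beta .
\]
If instead one takes $I=K$ and $\alpha=\beta=1$, the same holds with $A=n$.
\end{lemma}

\begin{proof}
Let $L\subset T$ be spanned by the partial derivatives of $(\tilde x,\tilde F)$
with respect to $w$.  We claim that
\begin{equation}\label{eq:total}
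 \operatorname{length}(T/L)\leqslant N\beta+A .
\end{equation}
This length is the least valuation of a minor of size $n+N$ of the Jacobian
matrix.  The entries of that matrix are polynomials in $w$, $\varpi$ and
$(\det g)^{-1}$, and $\det g\equiv1\pmod\varpi$.  Specializing $w$ can thus only
increase the length.  We specialize to $\xi=0$, $\xi_i=0$, $P''=0$ and $P'=P^0$,
with $P^0\in I$ to be chosen.  Then $\tilde x=f$ and
$\tilde F=F+\varpi^\beta P^0$.  Moreover $L=\varpi^\beta L'$, where $L'$ is
spanned by:
\begin{itemize}
\item the vectors $(\zeta f,-\zeta\tilde F)$ for $\zeta\in\mathfrak{gl}_{n+1}$,
where $(\zeta\tilde F_i)(x)=(\mathrm d\tilde F_i)_x(\zeta x)$;
\item the vectors $(0,\tilde F_i)$ for $i\geqslant2$, with $\tilde F_i$ placed in
the $i$-th summand of $V$;
\item the subspaces $(0,I)$ and $(0,\varpi^{\alpha-\beta}K)$.
\end{itemize}
Given $(v,Q)\in T$, a vector of the first kind reduces it to one with $v=0$, and
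then $Q_1(f)=0$.  Vectors of the second kind make $Q_i(f)=0$ for $i\geqslant2$.
Hence $T/L'$ is generated by $K$.  If $I=K$, this gives $L'=T$, and
\eqref{eq:total} follows.

In the case of a line, choose a linear form $y$ vanishing at $f$ but not on
$\Lambda$.  Restriction to $\Lambda$ and division by $y$ identify $K/I$ with
$\bigoplus_iH^0(\Lambda,\OO(d_i-1))$, which has dimension $d$.  The matrices
$\zeta:x\mapsto y(x)v$ annihilate $f$ and contribute the relations
$y\,\partial_v\tilde F$.  Thus $T/L'$ is annihilated by $\varpi^{\alpha-\beta}$
and is a quotient of the cokernel of
\[
 v\longmapsto J(v)+\varpi^\beta\,\partial_vP^0|_\Lambda ,
\]
with $J$ as in Lemma~\ref{lem:lines}.

If $J$ is injective, this cokernel is free of rank $d-n-1=\kappa$.  Otherwise
$\ker J$ is spanned by one vector $v_0$, whose class is not on $\Lambda$.
Choose a linear form $y'$ vanishing on $\Lambda$ with $y'(v_0)=1$, and a tuple
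$G$ of forms of degrees $d_i-1$ with $G|_\Lambda\notin\operatorname{im}J$.  For
$P^0=y'G$, the vector $v_0$ maps to $\varpi^\beta G|_\Lambda$.  The cokernel is
then the sum of a free module of rank $\kappa$ and a module of length $\beta$.
In both cases
$\operatorname{length}(T/L')\leqslant\kappa(\alpha-\beta)+\beta$.  Adding
$\operatorname{length}(L'/L)=(n+N)\beta$ proves \eqref{eq:total}.

Return to generic $w$.  The image of $L$ in $V\otimes\oo$ is divisible by
$\varpi^\beta$, so it has colength at least $N\beta$.  By \eqref{eq:total},
$L\cap T_0$ has colength at most $A$ in $T_0$.  Write a basis of $L\cap T_0$ as
$\oo$-linear combinations of the partial derivatives of $(\tilde x,\tilde F)$.
The same combinations of the operators $\partial/\partial w$ are the required
derivations.
\end{proof}

\subsection{Passage to jets}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Extend $\mathrm d/\mathrm dz$, and hence $j_k$, to $\oo$ by treating $w$ and
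$\varpi$ as constants.  Define a ring homomorphism
\[
 \varrho:\oo\longrightarrow\oo[s_{a,j}][t]/(t^{k+1})
\]
in three steps.  First apply $\exp(\sum_as_a\delta_a):\oo\to\oo[[s_1,\dots,s_n]]$.
Then apply $j_k$ to the coefficients.  Finally substitute
$s_a=\sum_{j=1}^ks_{a,j}t^j$.  The map $\varrho$ is the identity modulo $t$.  It
fixes $\varpi$, and it agrees with $j_k$ on $\MM$ and on the coefficients of
$\tilde F$.

Applying $\varrho$ to \eqref{eq:family}, we see that the point
\begin{equation}\label{eq:point}
 \Psi(\varrho g,\varrho h,\varrho P)\in\mathcal J
\end{equation}
has first component $\chi\,\varrho(\tilde x)$.  It lies over the $\oo$-point
$(\tilde x,j_k\tilde F)$, which does not involve the $s_{a,j}$.  All
$\tilde F_i(\tilde x)$ are units, so the fiber of $E$ at this point is $T_0$.
The coefficient of $t^j$ in $\chi\,\varrho(\tilde x)$ is
\[
 \sum_as_{a,j}\,\delta_a\tilde x
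 +\bigl(\text{a polynomial of weight at most $j$ in the $s_{a,j'}$ with
 $j'<j$}\bigr).
\]
Evaluation at \eqref{eq:point} is therefore a map from the fiber of
$\mathcal E_m(-\tau)$ over $(\tilde x,j_k\tilde F)$ to $\mathcal P_m\otimes\oo$.
Both are free $\oo$-modules of rank $N_m$.  The map is block triangular, and on
the graded pieces \eqref{eq:graded} it is induced by the matrix
$(\delta_a\tilde x)$.  By Lemma~\ref{lem:jacobian}, its determinant has
valuation at most $AMN_m$.

Since $(\tilde x,j_k\tilde F)\equiv(f,\bF)\pmod\varpi$, condition (b) of
Section~\ref{subsec:Theta} shows that $\sigma^1,\dots,\sigma^{N'}$ are part of a
basis of the source.  For at least one of them, the value at \eqref{eq:point}
therefore has valuation at most
\[
 \frac{AMN_m}{N'}\leqslant\frac{AM}{1-\eps}.
\]

Expand this value in the Taylor series of $\sigma\circ\Psi$ at $(1,1,0)$.  The
series converges $\varpi$-adically, because $\varrho g-1$, $\varrho h-1$ and
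$\varrho P$ are divisible by $\varpi$.  We have
$\varrho P=\varpi^\beta\varrho P'+\varpi^\alpha\varrho P''$, where $\varrho P'$
and $\varrho P''$ are $\oo[s_{a,j}]$-linear combinations of elements of $\bI$ and
of $\bK$, respectively.  Hence some slanted derivative is nonzero on
$\bK^p\times\bI^q$ with
\[
 p\alpha+q\beta\leqslant\frac{AM}{1-\eps}.
\]
The case $I=K$, $\alpha=\beta=1$ gives (i).  Dividing by $\alpha+\beta$ gives
(ii) for rational $b$.  For a general $b$, take rational numbers in
$(0,\frac12]$ tending to $b$.  The corresponding pairs $(p,q)$ stay bounded, so
one of them occurs infinitely often, and it satisfies the inequality for $b$.
\end{proof}

\section{The two complementary estimates}\label{sec:mechanisms}

Fix admissible radii $r_\nu\to\infty$ along which $\eta$ and
$N_f^{[1]}(\cdot,D)$ are $O(T_f)$.  Then $S=O(T_f)$ and $\log S=o(T_f)$ along
this sequence.  All limits below are taken along a fixed free ultrafilter on
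the indices $\nu$.  Put
\[
 \bar n=\lim\frac{N_f^{[1]}(r_\nu,D)}{T_f(r_\nu)},\qquad
 \bar\eta=\lim\frac{\eta(r_\nu)}{T_f(r_\nu)}.
\]
For a line $\Lambda$ through $f$ defined over $\MM_0$, let $T_\Lambda$ be the
characteristic of its Pl\"ucker coordinates $(p_{aa'})$, taken entire and
without common zero.  Its \emph{height} is $b=\lim T_\Lambda(r_\nu)/T_f(r_\nu)$.

For a nonzero meromorphic section $\omega$ of a Hermitian holomorphic vector
bundle on $\CC$, put
\[
 \deg\omega=\lim\frac1{T_f(r_\nu)}\Bigl(N(r_\nu,\operatorname{div}\omega)
 -\int_0^{2\pi}\log\|\omega(r_\nu e^{\sqrt{-1}\varphi})\|
 \frac{\mathrm d\varphi}{2\pi}\Bigr).
\]
By Jensen's formula this is the normalized characteristic of the line subbundle
spanned by $\omega$.  In a trivial Hermitian bundle it is nonpositive.

Let $K_1$ and $I_1$ be the bundles on $\CC$ of linear forms vanishing at $f(z)$
and on $\Lambda(z)$, with their induced metrics.  Their determinants have
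degrees $-1$ and $-b$.

\subsection{The cost of a slanted derivative}

\begin{lemma}\label{lem:cost}
For every $l$ there is a constant $C_l$, independent of $f$ and $F$, with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a slanted derivative with $l$ arguments is nonzero, then
$(K_1^*)^{\otimes l}$ has a line subbundle defined over $\MM_0$ of degree at
least $\tau-m\bar n-C_l\bar\eta$.
\item Let $\Lambda$ be a line through $f$ over $\MM_0$ of height
$b\leqslant\frac12$.  If a slanted derivative is nonzero on $\bK^p\times\bI^q$,
then
\[
 \tau-m\bar n-C_{p+q}\bar\eta\leqslant p(1-b)+qb .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Size of the coefficients.}
Let $\theta$ be the slanted derivative.  Computing it from the polynomial
$\sigma_a$ of \eqref{eq:charts} extends it to a multilinear form $\theta_a$ on
$\bV\otimes\MM$.  The substitutions in $\Psi$ do not raise weights.  So the
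coefficients of $\theta_a$ are again polynomials as in \eqref{eq:charts}, of
bounded degree in $\bF$, evaluated at the point \eqref{eq:jet}.

The entries of $\gamma_j$ and the $u_{i,j}$ have poles of order at most $j$,
located at zeros and poles of $\phi_1,\dots,\phi_c$.  Each such point either
satisfies $f(z)\in D(z)$ or is a zero or pole of a nonzero coefficient of $F$.
Hence there is an effective divisor $B$ on $\CC$ that bounds the poles of
$\theta_a$ on $\{f_a\neq0\}$ for every $a$, with
\begin{equation}\label{eq:poles}
 N(r,B)\leqslant mN_f^{[1]}(r,D)+C\,T_D(r)+O(1).
\end{equation}

The $a'$-th component of $\gamma$ is $f_{a'}(j_k\psi/\psi)^{-1/d_1}$ with
$\psi=\phi_1/f_{a'}^{d_1}\in\MM_0$, unless $f_{a'}\equiv0$, in which case it
vanishes.  Likewise $u_i=(j_k\psi/\psi)^{1/d_1}$ with
$\psi=\phi_i^{d_1}/\phi_1^{d_i}\in\MM_0$.  By \eqref{eq:field-growth}, at the
points where $|f_a|$ is the largest coordinate we have
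\begin{equation}\label{eq:norm}
 \|\theta_a\|\leqslant\|f\|^{-\tau}\,\Xi ,
\end{equation}
where $\Xi\geqslant1$ and the mean of $\log\Xi$ on $|z|=r_\nu$ is at most
$C\eta(r_\nu)+o(T_f(r_\nu))$.

\emph{Reduction to linear forms.}
Let $\bK_1$ be the $R\otimes\MM$-module generated by the jets of the meromorphic
sections of $K_1$.  It is free, and $\bK_1/t\bK_1$ is the space of these
sections.  Define $\bI_1$ in the same way.  Then $\bK=\sum_G\bK_1G$ and
$\bI=\sum_G\bI_1G$, where $G$ runs over the monomials of degree $d_i-1$ placed
in the $i$-th summand, for all $i$.

In case (i), choose monomials $G_1,\dots,G_l$ and exponents $e_1,\dots,e_l$,
with $\sum e_\iota$ maximal, such that
\[
 (y_1,\dots,y_l)\longmapsto
 \theta(t^{e_1}y_1G_1,\dots,t^{e_l}y_lG_l)
\]
is nonzero on $\bK_1^l$.  By maximality this form depends only on the $y_\iota$
modulo $t$.  It defines a nonzero meromorphic section $\omega$ of
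$(K_1^*)^{\otimes l}$.

In case (ii), first make $p$ minimal while keeping $p+q$ fixed.  As
$b\leqslant\frac12$, this does not increase $p(1-b)+qb$.  The same construction
on $\bK_1^p\times\bI_1^q$ then gives, by the minimality of $p$ and the symmetry
of $\theta$, a nonzero meromorphic section $\omega$ of
\begin{equation}\label{eq:target}
 \bigl((K_1/I_1)^*\bigr)^{\otimes p}\otimes(I_1^*)^{\otimes q}.
\end{equation}

\emph{The degree of $\omega$.}
On $\{f_a\neq0\}$ the forms $x_{a'}-(f_{a'}/f_a)x_a$, $a'\neq a$, are a
holomorphic frame of $K_1$, and their jets are holomorphic lifts to $\bK_1$.
Where $|f_a|$ is largest, this frame is uniformly comparable to an orthonormal
one.  There the lifts are bounded by a constant plus a sum of terms
$|\psi^{(j)}/\psi|$ with $\psi=f_{a'}/f_a$.  The same statements hold for $I_1$
with the frames
\[
 x_{a''}+\frac{p_{a'a''}}{p_{aa'}}\,x_a+\frac{p_{a''a}}{p_{aa'}}\,x_{a'}
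 \qquad(a''\neq a,a').
\]
Thus $\operatorname{div}\omega\geqslant-B$, and $\omega$ satisfies a bound of the
form \eqref{eq:norm} with a constant depending also on the number $l$ of
arguments.  Together with \eqref{eq:poles} this gives
\[
 \deg\omega\geqslant\tau-m\bar n-C_l\bar\eta .
\]
The coordinates of $f_a^\tau\omega$ in these frames lie in $\MM_0$, which proves
(i).

The line bundle $(K_1/I_1)^*$ has degree $1-b$.  On the Grassmannian,
$I_1^*=\bigwedge^{n-2}I_1\otimes\det I_1^*$ is a subbundle of a sum of copies of
$\det I_1^*$, which has degree $b$.  Every section of \eqref{eq:target}
therefore has degree at most $p(1-b)+qb$.  This proves (ii).
\end{proof}

\begin{lemma}[The destabilizing line]\label{lem:destabilize}
If $(K_1^*)^{\otimes l}$ has a line subbundle defined over $\MM_0$ of degree
greater than $l/2$, then $f$ lies on a line over $\MM_0$ of height $b<\frac12$.
\end{lemma}

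\begin{proof}
Necessarily $l\geqslant1$.  The curve $f$ and the subbundle are defined over a
finitely generated subfield of $\MM_0$.  Choose a smooth projective model $Y$ of
this subfield on which they give a morphism $\pi:Y\to\PP^n$ and a line subbundle
of $Q^{\otimes l}$, where $Q=\pi^*(\OO^{n+1}/\OO(-1))$.  The inclusion of
$\CC(Y)$ in $\MM$ defines a Zariski-dense entire curve in $Y$, along which $Q$
pulls back to $K_1^*$.

The normalized characteristics of line bundles along this curve are finite by
\eqref{eq:field-growth}.  They depend only on the first Chern class, so they
define a numerical curve class $\mathfrak a$.  By the First Main Theorem,
$\mathfrak a$ is nonnegative on effective divisors.  Theorem~\ref{thm:tensor}
gives a saturated subsheaf $Q'\subset Q$ of slope greater than $\frac12$.  The
quotient $Q/Q'$ is globally generated, so $\deg Q'\leqslant\deg Q=1$.  Hence $Q'$
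has rank one.  Its preimage $U\subset\OO_Y^{n+1}$ has rank two and degree
$\deg Q'-1>-\frac12$.  It defines a line through $f$ whose Pl\"ucker coordinates
are sections of $(\det U)^*$.  Therefore $b\leqslant-\deg U<\frac12$.
\end{proof}

\subsection{Three targets on a moving line}

\begin{lemma}\label{lem:three}
If $f$ lies on a line $\Lambda$ over $\MM_0$ of height $b$, then
\[
 1\leqslant\bar n+10\,d\,b+C'\bar\eta ,
\]
where $C'$ depends only on $d$.
\end{lemma}

\begin{proof}
Choose $p_{aa'}\not\equiv0$ and use $[x_a:x_{a'}]$ as a coordinate on $\Lambda$.
The inverse parametrization is linear in the Pl\"ucker coordinates.  Let
$y:\CC\to\PP^1$ be the coordinate of $f$, and let $\Phi$ be the binary form
obtained by restricting $F_1\cdots F_c$ to $\Lambda$.  Omitting bounded terms,
we have
\[
 T_f\leqslant T_y+T_\Lambda,\qquad T_\Phi\leqslant d\,T_\Lambda+T_D .
\]
By condition (c) of Section~\ref{subsec:Theta}, $\Phi$ has three distinct
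algebroid roots $y_1,y_2,y_3$, all different from $y$.  Work on the covering
they generate, which has degree at most $d^3$.  Normalized ramification is
subadditive in a compositum, so Theorem~\ref{thm:algebroid}(ii) gives
$N_{\mathrm{ram}}\leqslant6T_\Phi$.

Let $g$ be the image of $y$ under the M\"obius transformation that sends
$y_1,y_2,y_3$ to $0,1,\infty$.  Then $y$ is a rational function of degree one in
each of $g,y_1,y_2,y_3$.  By Theorem~\ref{thm:algebroid}(i),
$T_y\leqslant T(\cdot,g)+T_\Phi$.

At a point where $g\in\{0,1,\infty\}$, either two of the $y_i$ coincide, or
$p_{aa'}$ vanishes, or $f(z)\in D(z)$.  By the First Main Theorem, points of the
first two kinds have counting functions at most $2T_\Phi$ and $T_\Lambda$.
Theorem~\ref{thm:algebroid}(iii) and \eqref{eq:field-growth} now give, along
$r_\nu$,
\[
 T_f\leqslant N_f^{[1]}(\cdot,D)+9T_\Phi+2T_\Lambda+C\log r+o(T_f).
\]
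This also holds if $g$ is constant.  Since $9d+2\leqslant10d$, the lemma follows.
\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps,k,m,\tau$ and $\Theta$ from Section~\ref{subsec:Theta}, and put
$\mathcal A=(kn+1)/\eps=20d^2(kn+1)$.  Choose $\mathcal A'$ so large that
$C'\leqslant\eps\mathcal A'$ and $C_l\leqslant\eps M\mathcal A'$ for all
$l\leqslant40d^2M$.

Suppose that \eqref{eq:main} fails along admissible radii $r_\nu\to\infty$.
Then Section~\ref{sec:mechanisms} applies, with $\bar n\leqslant1/\mathcal A$ and
$\bar\eta\leqslant1/\mathcal A'$.  Since $m\leqslant(kn+1)M$ and
$\kappa+3\leqslant d$, we have
\begin{equation}\label{eq:gain}
 \tau-m\bar n-C_l\bar\eta\geqslant(\kappa-3\eps)M
 \geqslant\frac{M}{1-\eps}\,(\kappa-d\eps)
 \qquad(l\leqslant40d^2M).
\end{equation}

\emph{Step 1: the curve lies on a line.}
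By Proposition~\ref{prop:order}(i), there is a nonzero slanted derivative with
$l\leqslant nM/(1-\eps)$ arguments.  By \eqref{eq:kappa} we have
$\kappa-d\eps>n/2$.  Hence the line subbundle given by
Lemma~\ref{lem:cost}(i) has degree greater than $l/2$.
Lemma~\ref{lem:destabilize} provides a line $\Lambda$ through $f$, defined over
$\MM_0$, of height $b<\frac12$.

\emph{Step 2: the line has height $b\leqslant d\eps=1/(20d)$.}
Assume the contrary, and take $p,q$ from Proposition~\ref{prop:order}(ii).  Then
$(p+q)b\leqslant2dM$, so $p+q\leqslant40d^2M$.  Lemma~\ref{lem:cost}(ii),
\eqref{eq:gain} and \eqref{eq:kappa} give
\[
 \kappa-d\eps\leqslant\kappa(1-2b)+(n+1)b
 =\kappa-(2\kappa-n-1)b\leqslant\kappa-b .
\]
This contradicts $b>d\eps$.

\emph{Step 3: conclusion.}
Lemma~\ref{lem:three} now gives $1\leqslant\eps+\frac12+\eps$, which is false.
Therefore \eqref{eq:main} holds for all large admissible radii.
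\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
Let $\mathcal U$ be the set of $\bF$ for which $\Theta(\cdot,\bF)$ is a nonzero
form.  If $j_kF(z_0)\in\mathcal U$, then $\Theta(\cdot,j_kF)$ is a nonzero form
over the field in the statement.  By nondegeneracy it does not vanish at $f$.
Apply Theorem~\ref{thm:main}, noting that $T_D(r)+\log r=o(T_f(r))$.  For $n=2$
the degree condition is $d\geqslant5$, and $N_f^{[1]}(r,D)$ is at most the sum of
the truncated counting functions of the components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degeneracy}]
The equation $\Theta(x,j_kF(z))=0$ defines a proper algebraic subset of
$\CC\times\PP^n$.  Let $e$ be the sum of the degrees of the nonzero coefficients
of $F$.  If a nonconstant $f$ avoids $D$ and its graph is not contained in this
subset, then \eqref{eq:main} gives
$T_f(r)\leqslant\mathcal A'(e+1)\log r+O(1)$ for arbitrarily large $r$.  Hence
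$f$ is rational of degree at most $\mathcal A'(e+1)$.
\end{proof}

\section{The role of the hypotheses}\label{sec:frontier}

The statement one would like to have is
\[
 (d-n-1)T_f(r)\leqslant N_f^{[1]}(r,D)+o(T_f(r))\ \|
\]
for every fixed or slowly moving divisor with simple normal crossings and every
nondegenerate curve $f$.  We have neither proved nor disproved it.
Theorem~\ref{thm:main} falls short of it in three respects.

\emph{The degree.}
Step 1 needs $\kappa>n/2$.  A curve on a fixed conic has $K_1^*$ of maximal
slope $\frac12$, so a smaller slope does not force a line.  Lower degrees would
require an analysis of moving curves of degree two and more.  In the plane, the
only total degree of log general type left out is $d=4$.

\emph{The motion.}
The differentials of Proposition~\ref{prop:rank} exist for every
$\bF\in\bV^\circ$.  To differentiate them, they must extend to a neighborhood of
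$\bF$ in $\bV$, and we know this only for general $\bF$.  This is what excludes
fixed divisors from the proof.

\emph{The constant.}
Estimate \eqref{eq:poles} charges the full weight $m$ at each intersection
point.  The resulting $\mathcal A$ is effective, but far larger than the
expected value $1/(d-n-1)$.

\begin{thebibliography}{99}

\bibitem{Abe}
T.~Abe, \emph{Lang--Vojta conjecture over function fields for very general log
projective spaces}, arXiv:2606.14074.

\bibitem{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{Cadorel}
B.~Cadorel, \emph{Generalized algebraic Morse inequalities and Hasse--Schmidt
jet differentials}, arXiv:2604.19207.

\bibitem{ClemensRan}
H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic
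hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem{CoskunRiedl}
I.~Coskun and E.~Riedl, \emph{Clustered families and applications to Lang-type
conjectures}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{Demailly}
J.-P.~Demailly, \emph{Holomorphic Morse inequalities and the
Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. \textbf{7} (2011),
1165--1207.

\bibitem{DethloffTan}
G.~Dethloff and T.~V.~Tan, \emph{A second main theorem for moving hypersurface
targets}, Houston J. Math. \textbf{37} (2011), 79--111.

\bibitem{GKP}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable
sheaves}, Int. Math. Res. Not. IMRN (2016), 536--570.

\bibitem{GHXKob}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture},
arXiv:2612.13488.

\bibitem{GHXsharp}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{A sharp second main theorem for entire
curves on surfaces}, arXiv:2612.40979.

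\bibitem{HWX}
L.~Hou, P.~Wang and S.-Y.~Xie, \emph{Invariant two-jets and effective
hyperbolicity for complements of two plane curves}, arXiv:2608.22714.

\bibitem{HVX}
D.~T.~Huynh, D.-V.~Vu and S.-Y.~Xie, \emph{Entire holomorphic curves into
projective spaces intersecting a generic hypersurface of high degree}, Ann.
Inst. Fourier \textbf{69} (2019), 653--671.

\bibitem{NW}
J.~Noguchi and J.~Winkelmann, \emph{Nevanlinna theory in several complex
variables and Diophantine approximation}, Grundlehren Math. Wiss. 350, Springer,
2014.

\bibitem{RuStoll}
M.~Ru and W.~Stoll, \emph{The second main theorem for moving targets}, J. Geom.
Anal. \textbf{1} (1991), 99--138.

\bibitem{RuWang}
M.~Ru and J.~T.-Y.~Wang, \emph{Defect relation of $n+1$ components through the
GCD method}, preprint, 2024.

\bibitem{Selberg}
H.~L.~Selberg, \emph{Algebroide Funktionen und Umkehrfunktionen Abelscher
Integrale}, Avh. Norske Vid.-Akad. Oslo \textbf{8} (1934), 1--72.

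\bibitem{Siu}
Y.-T.~Siu, \emph{Hyperbolicity of generic high-degree hypersurfaces in complex
projective space}, Invent. Math. \textbf{202} (2015), 1069--1166.

\bibitem{Yamanoi}
K.~Yamanoi, \emph{The second main theorem for small functions and related
problems}, Acta Math. \textbf{192} (2004), 225--294.

\end{thebibliography}

\end{document}
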